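\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Cat}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{\mathbf{Aut}}
\DeclareMathOperator{\Rep}{\mathbf{Rep}}
\DeclareMathOperator{\GL}{\mathbf{GL}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}

\title{Differential Tannakian categories via dual numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ovchinnikov's theorem that a differential Tannakian
category with non-negative integer dimensions has a fibre functor commuting with
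prolongation and, in the neutral case, is the category of representations of a
pro-linear differential algebraic group. The two ways of prolonging a fibre
functor are first-order deformations of it, and Cartier's smoothness theorem
makes them isomorphic. Conjugation by this isomorphism gives the derivation of
the Hopf algebra.
\end{abstract}

\maketitle

\section{Introduction}

In a differential Tannakian category every object $X$ has a prolongation
$X^{(1)}$, which is an extension of $X$ by itself obeying a Leibniz rule. Without
prolongations the theory is classical. Over a field $k$ of characteristic zero,
integrality and non-negativity of dimensions yield a fibre functor $\omega$
\cite{De}, and a fibre functor over $k$ identifies the category with the
representations of an affine group scheme \cite{Sa,DM}. Ovchinnikov \cite{O3}
gave the differential counterpart: there is a fibre functor with
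$\omega(X^{(1)})\cong\omega(X)^{(1)}$, and if it is defined over $k$, then the
category is that of the representations of a pro-linear differential algebraic
group.

We prove both statements from one observation. The functors
$X\mapsto\omega(X^{(1)})$ and $X\mapsto\omega(X)^{(1)}$ are fibre functors over
the dual numbers, and both reduce to $\omega$. The isomorphisms between them form
a torsor under an affine group scheme. In characteristic zero such a group is a
limit of smooth ones, and the identity of $\omega$ lifts. Thus \emph{every} fibre
functor over a field commutes with prolongation, and nothing needs to be
modified. This replaces the ring of differential polynomials in an ind-object and
the free resolutions of \cite{O3}. The same isomorphism then produces the
derivation of the Hopf algebra, with all its compatibilities at once.

Linear differential algebraic groups go back to Cassidy \cite{Ca}, and they are
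the Galois groups of linear differential equations with parameters \cite{CS}.
Their Tannakian theory began in \cite{O1,O2}, and Kamensky gave a model-theoretic
treatment in \cite{K1}. The closest earlier proofs are those of Kamensky
\cite[Theorem 3.2.9]{K2} and of Gillet, Gorchinskiy and Ovchinnikov
\cite[Section 4]{GGO}. We owe to them the view of prolongation as a tensor
functor over the dual numbers, and the reduction to the classical theorem. The
first step in our proof of Theorem~\ref{main} is a first-order form of Kamensky's
argument; describing a derivation on a group by a section of its prolongation is
also familiar from Buium's $D$-groups \cite{Bu}.

The reconstruction theorems of \cite{K1,K2,GGO} \emph{assume} a fibre functor that
commutes with prolongation, so they do not contain the theorem of \cite{O3}. Those
of \cite{K2,GGO} allow more general operators, and are set in the language of
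formal monoid actions, or of Hopf algebroids and scalar extension of categories.
Our contribution is the lifting argument, which removes the assumption, and a
complete proof that needs none of this language. A related existence theorem for
parametrised Picard--Vessiot rings with one parameter was proved by Wibmer
\cite{Wi}, using differential kernels. All results that we quote are
non-differential.

The axioms require a comment. As printed in the arXiv version of \cite{O3}, those
involving an auxiliary morphism $S_X$ cannot be satisfied, because the target of
$S_X$ is too large (Remark~\ref{target}). We work with a shorter list, in
substance that of \cite{K1}, which categories of representations do satisfy. It
follows from the axioms of \cite{O3}, with either the printed or the corrected
target (Proposition~\ref{compare}), so no generality is lost.

Section~\ref{basic} fixes notation and states the classical results that we use.
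Section~\ref{definition} contains the axioms; its last part, the comparison with
\cite{O3}, is not needed afterwards. The whole proof is in Section~\ref{result}.
Theorem~\ref{fibre} gives the differential fibre functor, and Theorem~\ref{main}
gives the equivalence of categories.

\section{Basic definitions}\label{basic}

All fields have characteristic zero. A $\partial$-ring is a commutative ring with
a derivation $\partial$. Let $K$ be a $\partial$-field and let $\Lambda=K[\eps]$,
where $\eps^2=0$. The derivation defines a ring homomorphism
\[
\tau:K\to\Lambda,\qquad \tau(a)=a+\partial(a)\eps .
\]
We always regard $\Lambda$-modules as $K$-vector spaces through the inclusion
$K\subset\Lambda$. For a $K$-algebra $R$, we write $R[\eps]_\tau$ for the ring
$R\otimes_K\Lambda$ made into a $K$-algebra through $\tau$. A map
$a\mapsto a+\partial(a)\eps$ from $R$ to $R[\eps]_\tau$ is a $K$-algebra
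homomorphism exactly when $\partial$ is a derivation of $R$ extending that of $K$.

The \emph{prolongation} of a finite-dimensional $K$-vector space $V$ is
$V^{(1)}=K[\partial]_{\leqslant1}\otimes_KV$, where
$\partial\cdot a=a\partial+\partial(a)$. Write $iv=1\otimes v$ and
$\partial v=\partial\otimes v$. Define linear maps $\varphi:V^{(1)}\to V$ and
$T:(V\otimes W)^{(1)}\to V^{(1)}\otimes W^{(1)}$ by
\begin{align*}
\varphi(iv)&=0, & T(i(v\otimes w))&=iv\otimes iw,\\
\varphi(\partial v)&=v, & T(\partial(v\otimes w))&=iv\otimes\partial w+\partial v\otimes iw .
\end{align*}
Let $\eps$ act on $V^{(1)}$ as $i\varphi$. Then $\partial(av)=\tau(a)\partial v$,
so prolongation is extension of scalars along $\tau$:
\begin{equation}\label{basechange}
\Lambda\otimes_{\tau,K}V\xrightarrow{\ \sim\ }V^{(1)},\qquad
\lambda\otimes v\mapsto\lambda\,\partial v .
\end{equation}

For free $\Lambda$-modules $U,U'$ of finite rank, consider
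\[
\nu:U\otimes_\Lambda U'\to U\otimes_KU',\qquad
\nu(x\otimes y)=\eps x\otimes y+x\otimes\eps y .
\]
This is a $\Lambda$-linear isomorphism onto $\ker(\eps\otimes1-1\otimes\eps)$, on
which $\eps$ acts as $\eps\otimes1$. It suffices to check this for
$U=U'=\Lambda$, where the kernel has the basis $\eps\otimes1+1\otimes\eps$,
$\eps\otimes\eps$. The map $\nu$ is symmetric. It is also associative, since both
ways of iterating it send $x\otimes y\otimes z$ to
$\eps x\otimes\eps y\otimes z+\eps x\otimes y\otimes\eps z+x\otimes\eps y\otimes\eps z$.
The tensor constraint $c(\partial v\otimes\partial w)=\partial(v\otimes w)$ of the
functor \eqref{basechange} satisfies $Tc=\nu$.

Let $\Cat$ be an essentially small rigid abelian tensor category with
$\End(\one)=k$ a field, and with commutativity constraint $\psi$. A \emph{fibre
functor} over a non-zero $k$-algebra $R$ is an exact $k$-linear tensor functor
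from $\Cat$ to $R$-modules. It is faithful, and its values are finitely generated
projective modules \cite[1.9, 2.10]{De}. We use four classical results.

\begin{enumerate}
\item[(A)] If $\dim X\in\mathbb{Z}_{\geqslant0}$ for all $X$, then $\Cat$ has a
fibre functor over some field extension of $k$ \cite[7.1]{De}.
\item[(B)] The functor of tensor isomorphisms between two fibre functors over $R$
is represented by a faithfully flat $R$-algebra \cite[1.12, 1.13]{De}. (If $\Cat$
has a fibre functor over $k$, see also \cite[Theorem 3.2]{DM}.)
\item[(C)] If $\omega$ is a fibre functor over $k$, then $\Aut^\otimes(\omega)$ is
represented by a Hopf algebra $A$, and $\omega$ is a tensor equivalence from
$\Cat$ to the finite-dimensional $A$-comodules. Their matrix coefficients span $A$
\cite[Section 2, Theorem 2.11]{DM}.
\item[(D)] A commutative Hopf algebra over a field is the directed union of its
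finitely generated Hopf subalgebras. In characteristic zero these are smooth, by
Cartier's theorem \cite[3.3, 11.4, 11.6]{Wa}.
\end{enumerate}

\section{Definition of a differential Tannakian category}\label{definition}

\subsection{Definition}
The axioms record the properties of the maps $i$, $\varphi$ and $T$ above.

\begin{defn}\label{dtc}
A \emph{differential Tannakian category} over $k$ is a category $\Cat$ as in
Section~\ref{basic}, equipped with an additive functor $F:X\mapsto X^{(1)}$, a
natural exact sequence
\begin{equation}\label{seq}
0\to X\xrightarrow{\ i\ }X^{(1)}\xrightarrow{\ \varphi\ }X\to0,
\end{equation}
and natural monomorphisms $T:(X\otimes Y)^{(1)}\to X^{(1)}\otimes Y^{(1)}$ such that
\begin{gather}
Ti=i\otimes i,\qquad (1\otimes\varphi)T=(i\otimes1)\varphi,\qquad
(\varphi\otimes1)T=(1\otimes i)\varphi,\tag{T1}\label{T1}\\
(T\otimes1)T=(1\otimes T)T,\qquad T\,F(\psi)=\psi\,T.\tag{T2}\label{T2}
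\end{gather}
\end{defn}

Put $\eps=i\varphi\in\End(X^{(1)})$, so that $\eps^2=0$. By \eqref{T1},
\begin{equation}\label{epsT}
(\eps\otimes1)T=(1\otimes\eps)T=(i\otimes i)\varphi=T\eps .
\end{equation}
As in \cite{K1,O3}, the functor $F$ makes $k$ a $\partial$-field.

\begin{lem}\label{derivation}
There is a unique derivation $\partial$ of $k$ such that
$F(a\cdot\id_X)=a+\partial(a)\eps$ for all $a\in k$ and all $X$.
\end{lem}

\begin{proof}
First let $X=\one$. By naturality of \eqref{seq}, we have $(F(a)-a)i=0$ and
$\varphi(F(a)-a)=0$. Hence $F(a)-a=i\,\partial(a)\,\varphi$ for a unique
$\partial(a)\in\End(\one)$. Since $F$ preserves sums and compositions, $\partial$
is a derivation. For general $X\cong\one\otimes X$, naturality of $T$ and
\eqref{epsT} give $T\,F(a\otimes1)=(F(a)\otimes1)T=T(a+\partial(a)\eps)$, and $T$
is a monomorphism.
\end{proof}

\subsection{Differential comodules}
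A \emph{$\partial$-Hopf algebra} over $k$ is a commutative Hopf algebra $A$ with a
derivation that extends the one on $k$ and commutes with the comultiplication,
the counit and the antipode. It represents a group functor
$G(R)=\Hom_\partial(A,R)$ on $\partial$-$k$-algebras. The category $\Rep_G$ is
that of finite-dimensional $A$-comodules. If $V$ has coefficient matrix
$M\in\mathrm{GL}_n(A)$ in a basis $(v_j)$, then $V^{(1)}$ is the comodule with
coefficient matrix
\begin{equation}\label{matrix}
\begin{pmatrix}M&\partial M\\0&M\end{pmatrix}
\end{equation}
in the basis $(iv_j,\partial v_j)$. Equivalently, the matrix is $M+\eps\,\partial M$
in the $\Lambda$-basis $(\partial v_j)$. With the maps of Section~\ref{basic},
$\Rep_G$ satisfies Definition~\ref{dtc}.

The group $G$ is a \emph{linear differential algebraic group} if $A$ is a quotient
of the $\partial$-Hopf algebra $k\{x_{11},\dots,x_{nn},1/\det\}$ of $\GL_n$. It is
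\emph{pro-linear} if $A$ is a directed union of such quotients.

\subsection{Comparison with the original axioms}
The definition in \cite[Section 3.1]{O3} has the data $F,i,\varphi,T$, and its
second diagram is \eqref{T1}. In place of \eqref{T2} it has a splitting of
$\one^{(1)}$, isomorphisms $D_X:(X^{(1)})^*\to(X^*)^{(1)}$, morphisms
\[
S_X:(X\otimes X^*)^{(1)}\to P_X:=X^{(1)}\otimes(X^{(1)})^*,
\]
and four further diagrams. Any object $X\otimes X^*$, and in particular $P_X$, is
a coalgebra with counit $\ev$ and with
$\Delta(v\otimes u)=\sum_j(v_j\otimes u)\otimes(v\otimes u_j)$, where
$\sum_j v_j\otimes u_j$ is the coevaluation. The first, third and fifth diagrams
of \cite{O3} give
\begin{equation}\tag{S}\label{S}
\ev S_X\,i=\ev,\quad \Delta S_X=(S_X\otimes S_X)\,T\,F(\Delta),\quad
S_{X^*}F(\psi)=\kappa_XS_X .
\end{equation}
Here $\kappa_X=(D_X\otimes(D_X^*)^{-1})\psi:P_X\to P_{X^*}$ is an isomorphism that
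reverses the comultiplication.

\begin{rem}\label{target}
With the target $P_X$, conditions \eqref{S} are contradictory. Since
$\one^{(1)}\cong\one\oplus\one$, the image of $S_\one$ would be a non-zero
subcoalgebra of dimension at most $2$ in the simple $4$-dimensional coalgebra
$P_\one$. The remedy is to pass to the quotient coalgebra $\overline P_X$ of $P_X$
by the image of $\eps\otimes1-1\otimes\eps^*$. In $\Rep_G$ both $\overline P_V$ and
$(V\otimes V^*)^{(1)}$ are dual to the algebra $\End_\Lambda(V^{(1)})$, the latter
through \eqref{basechange} and the $\eps$-coefficient of the trace. The resulting
isomorphisms satisfy \eqref{S}.
\end{rem}

The next proposition assumes the dimension condition, which is in force
throughout \cite[Section 4]{O3}.

\begin{prop}\label{compare}
Let $(\Cat,F,i,\varphi,T)$ satisfy Definition~\ref{dtc} except possibly for
\eqref{T2}, and let $\dim X\in\mathbb{Z}_{\geqslant0}$ for all $X$. Suppose that
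\eqref{S} holds for some morphisms $S_X$ and comultiplication-reversing
isomorphisms $\kappa_X$, with targets $P_X$ or with targets $\overline P_X$. Then
\eqref{T2} holds.
\end{prop}

\begin{proof}
Let $E=X\otimes X^*$. By \eqref{S} and \eqref{T1}, $s=S_Xi$ is a morphism of
coalgebras. We claim that it is a monomorphism. Take a fibre functor $\omega$ over
a field $K$ by (A), and let $n=\dim\omega(X)$. By \eqref{seq}, $\omega(X^{(1)})$ is
free of rank $n$ over $K[\eps]$. The algebra dual to the target of $\omega(s)$
contains the commutant of $\eps$, hence a unital copy of $\mathrm{M}_n(K)$. The
transpose of $\omega(s)$ restricts to a unital homomorphism
$\mathrm{M}_n(K)\to\End_K\omega(X)$, which must be bijective. This proves the claim.

By \eqref{T1}, the difference of the two sides of either identity in \eqref{T2}
is killed by $i$ on the right, and by $\varphi$ in each tensor factor on the left.
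So there are natural morphisms $\alpha$ and $\gamma$ with
\[
(T\otimes1)T-(1\otimes T)T=(i\otimes i\otimes i)\,\alpha\,\varphi,\qquad
T\,F(\psi)-\psi\,T=(i\otimes i)\,\gamma\,\varphi .
\]
Put $\Delta_2=(\Delta\otimes1)\Delta$. Expanding
$(\Delta\otimes1)\Delta S_X=(1\otimes\Delta)\Delta S_X$ by \eqref{S} gives
$s^{\otimes3}\alpha\Delta_2\varphi=0$. Both $\kappa_X$ and
$\psi:E\to X^*\otimes X$ reverse comultiplications, so expanding
$\Delta S_{X^*}F(\psi)=\Delta\kappa_XS_X$ gives
$(\kappa_Xs)^{\otimes2}\gamma\Delta\varphi=0$. Therefore
\[
\alpha_{E,E,E}\,\Delta_2=0,\qquad \gamma_{E,E}\,\Delta=0 .
\]
Given $U,V,W$, take for $X$ the direct sum of $X_0=\one$, $X_1=U$,
$X_2=U\otimes V$ and $X_3=U\otimes V\otimes W$. Let $p_1,p_2,p_3$ be the morphisms
from $E$ to $U,V,W$ such that $p_j$ projects to $X_j\otimes X_{j-1}^*$ and then
contracts $X_{j-1}$ with its dual. By the formula for $\Delta$, the morphism
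$(p_1\otimes p_2\otimes p_3)\Delta_2$ is the identity on the summand
$X_3\otimes X_0^*=U\otimes V\otimes W$. Likewise $(p_1\otimes p_2)\Delta$ is the
identity on $X_2\otimes X_0^*=U\otimes V$. Naturality now gives
$\alpha_{U,V,W}=0$ and $\gamma_{U,V}=0$.
\end{proof}

\section{Main result}\label{result}

\subsection{Constructing a differential fibre functor}
Let $\Cat$ be a differential Tannakian category over $k$, and let $\omega$ be a
fibre functor over a $\partial$-field extension $K$ of $k$. A \emph{differential
structure} on $\omega$ is a natural $K$-linear isomorphism
$d_X:\omega(X^{(1)})\to\omega(X)^{(1)}$ such that
\[
d\,\omega(i)=i,\qquad \varphi\,d=\omega(\varphi),\qquad
(d\otimes d)\,\omega(T)=T\,d .
\]

\begin{thm}\label{fibre}
\textup{(1)} Every fibre functor over a $\partial$-field extension of $k$ has a
differential structure.

\textup{(2)} Suppose that $\dim X\in\mathbb{Z}_{\geqslant0}$ for all $X$. Then
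there is a ring object $B$ of $\Ind\Cat$ such that $\Hom(\one,B)$ is a
$\partial$-field extension of $k$, and $X\mapsto\Hom(\one,B\otimes X)$ is a fibre
functor over it with a differential structure.
\end{thm}

We need two lemmas. Regard $\Lambda=K[\eps]$ as a $k$-algebra through $\tau$. By
\eqref{basechange}, $\omega^{(1)}:X\mapsto\omega(X)^{(1)}$ is a fibre functor over
$\Lambda$, and $\varphi$ identifies its reduction modulo $\eps$ with $\omega$. The
first lemma says that the same is true of $\omega F$.

\begin{lem}\label{eta}
The functor $\eta=\omega F$, with $\eps$ acting as $\omega(i\varphi)$, is a fibre
functor over $\Lambda$. Its tensor constraint $c$ is defined by $\omega(T)c=\nu$,
and $\omega(\varphi)$ induces a tensor isomorphism $\eta/\eps\eta\cong\omega$.
\end{lem}

\begin{proof}
By \eqref{seq}, $\eta$ is an extension of $\omega$ by $\omega$, so it is exact.
Also $\ker\eps=\operatorname{im}\eps$ on $\eta(X)$, so $\eta(X)$ is a free
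$\Lambda$-module with reduction $\omega(X)$. Lemma~\ref{derivation} says that
$\eta$ is $k$-linear.

By \eqref{epsT}, $\omega(T)$ is a $\Lambda$-linear injection of $\eta(X\otimes Y)$
into the image of $\nu$. Both spaces have dimension
$2\dim\omega(X)\dim\omega(Y)$, so $\omega(T)c=\nu$ defines a natural isomorphism
$c:\eta(X)\otimes_\Lambda\eta(Y)\to\eta(X\otimes Y)$. It is associative and
symmetric because $\nu$ and $T$ are. As $\eta(\one)$ is free of rank one,
$c_{\one,\one}$ makes it a unit object. Finally, omit $\omega$ from the notation
and apply $1\otimes\varphi$ to $Tc=\nu$. By \eqref{T1} we get
$(i\otimes1)\varphi c=(i\otimes1)(\varphi\otimes\varphi)$, so
$\varphi c=\varphi\otimes\varphi$.
\end{proof}

We have $\eps=i\varphi$ and $Tc=\nu$ for both $\eta$ and $\omega^{(1)}$. Hence
\emph{a differential structure on $\omega$ is the same as an isomorphism
$\eta\to\omega^{(1)}$ of fibre functors over $\Lambda$ that reduces to the identity
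of $\omega$}. The second lemma is the usual lifting property of torsors under
smooth groups, proved without assuming finite type.

\begin{lem}\label{lift}
Let $Q$ be a flat commutative $K[\eps]$-algebra such that $A=Q/\eps Q$ is a Hopf
algebra over $K$. Then the counit $A\to K$ lifts to a $K[\eps]$-algebra
homomorphism $Q\to K[\eps]$.
\end{lem}

\begin{proof}
Let $I$ be the kernel of $Q\to A\to K$, so that $Q=K\oplus I$ and $\eps\in I$. It
is enough to show that $\eps\notin I^2$. Indeed, there is then a $K$-linear form
$\ell$ on $I$ with $\ell(I^2)=0$ and $\ell(\eps)=1$, and
$a+x\mapsto a+\ell(x)\eps$ is the required lift.

Suppose that $\eps=\sum_j x_jy_j$ with $x_j,y_j\in I$. By (D), the images
$a_j,b_j\in A$ of $x_j,y_j$ lie in a smooth subalgebra $A_0$. Since $(\eps Q)^2=0$,
the inclusion $A_0\subset A$ lifts to a $K$-algebra homomorphism $s:A_0\to Q$.
Write $x_j=s(a_j)+\eps p_j$ and $y_j=s(b_j)+\eps q_j$. As $\sum_j a_jb_j=0$, we get
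\[
\eps=\eps m,\qquad\text{where }\ m=\sum\nolimits_j(x_jq_j+y_jp_j)\in I .
\]
By flatness the annihilator of $\eps$ is $\eps Q$. So $1-m\in\eps Q\subset I$, and
$1\in I$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fibre}]
(1) By (B), the tensor isomorphisms $\eta\to\omega^{(1)}$ are represented by a flat
$\Lambda$-algebra $Q$. Both functors reduce to $\omega$, so $Q/\eps Q$ represents
the group of tensor automorphisms of $\omega$ over $K$. It is therefore a Hopf
algebra, whose counit is the identity of $\omega$. The lift given by
Lemma~\ref{lift} is a differential structure.

(2) By (A) there is a fibre functor $\omega$ over a field $K$. In characteristic
zero $\partial$ extends to $K$, so (1) applies, and it remains to write $\omega$ in
the stated form. The contravariant functor $X\mapsto\omega(X^*)$ is left exact, so
it is represented by an ind-object $B$. The tensor structure of $\omega$ gives
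natural products $\Hom(X,B)\times\Hom(Y,B)\to\Hom(X\otimes Y,B)$, which are
associative, commutative and unital. They make $B$ a ring with $\Hom(\one,B)=K$,
and $\Hom(\one,B\otimes X)=\Hom(X^*,B)=\omega(X)$ as tensor functors.
\end{proof}

\subsection{The neutral case}
The additional assumption in \cite[Section 4.2]{O3} is that $\Hom(\one,B)=k$. It
makes $\Hom(\one,B\otimes-)$ a fibre functor over $k$, and this is all that we use.
So let $\omega$ be \emph{any} fibre functor over $k$. Fix a differential structure
$d$ on it, which exists by Theorem~\ref{fibre}(1).

Let $R$ be a $\partial$-$k$-algebra, and let $h$ be an $R$-linear automorphism of
$R\otimes V$ with matrix $N$ in a basis $(v_j)$ of $V$. Its prolongation $F(h)$ is
the automorphism of $R\otimes V^{(1)}$ with matrix $N+\eps\,\partial N$ in the
$R[\eps]$-basis $(\partial v_j)$. The group $\Aut^{\otimes,\partial}(\omega)(R)$
consists of the tensor automorphisms $g$ of $R\otimes\omega$ such that
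\[
d_X\,g_{X^{(1)}}\,d_X^{-1}=F(g_X)\qquad\text{for all }X .
\]

\subsection{Equivalence of categories}

\begin{thm}\label{main}
The functor $G=\Aut^{\otimes,\partial}(\omega)$ is a pro-linear differential
algebraic group, and $\omega$ induces a tensor equivalence $\Cat\to\Rep_G$. Each
$d_X$ is an isomorphism of representations, so this equivalence respects $F$, $i$,
$\varphi$ and $T$.
\end{thm}

\begin{proof}
Let $H=\Aut^\otimes(\omega)$, and let $A$ be its Hopf algebra, as in (C).

\emph{The derivation.} For a $k$-algebra $R$ and $g\in H(R)=\Hom_k(A,R)$, put
\[
g^\sharp_X=d_X\,g_{X^{(1)}}\,d_X^{-1},\qquad\text{acting on }\
R\otimes_k\omega(X)^{(1)}=R[\eps]_\tau\otimes_k\omega(X).
\]
The tensor automorphism $g$ commutes with all morphisms of $\Cat$, among them
$F(f)$, $\eps$, $T$ and $\varphi$. So $X\mapsto g_{X^{(1)}}$ is an $R[\eps]$-linear
tensor automorphism of $R\otimes_k\eta$ that reduces to $g$. Since $d$ is a tensor
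isomorphism reducing to the identity, $g^\sharp$ lies in $H(R[\eps]_\tau)$ and
reduces to $g$. Clearly $g\mapsto g^\sharp$ is a group homomorphism, natural in $R$.

For $g=\id_A$ we obtain a $k$-algebra homomorphism $A\to A[\eps]_\tau$ of the form
$a\mapsto a+\partial(a)\eps$. This defines a derivation $\partial$ of $A$ extending
that of $k$. By naturality, for all $R$ and $g$,
\begin{equation}\label{sharp}
g^\sharp(a)=g(a)+g(\partial a)\,\eps .
\end{equation}
Now compare the coefficients of $\eps$ in
\[
(gh)^\sharp=g^\sharp h^\sharp,\qquad 1^\sharp=1,\qquad
(g^{-1})^\sharp=(g^\sharp)^{-1}.
\]
In the first identity take for $g,h$ the two inclusions $A\to A\otimes A$, in the
second take $R=k$, and in the third take $g=\id_A$. They say that $\partial$
commutes with the comultiplication, the counit and the antipode, respectively. So
$A$ is a $\partial$-Hopf algebra.

\emph{The group and its representations.} Let $M$ be the coefficient matrix of the
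comodule $\omega(X)$ in a basis $(v_j)$. By \eqref{sharp}, the matrix of
$g^\sharp_X$ in the basis $(\partial v_j)$ is
\[
g(M)+\eps\,g(\partial M).
\]
For $g=\id_A$ this is the matrix \eqref{matrix}, so $d_X$ is an isomorphism of
comodules. If $R$ is a $\partial$-$k$-algebra, then $F(g_X)$ has matrix
$g(M)+\eps\,\partial(g(M))$. Hence $g\in G(R)$ if and only if
$g(\partial M)=\partial(g(M))$ for all $X$. The entries of these matrices span $A$,
and $g\partial-\partial g$ is $k$-linear, so $G(R)=\Hom_\partial(A,R)$. Thus
$\Rep_G$ is the category of finite-dimensional $A$-comodules, and (C) gives the
equivalence.

\emph{Pro-linearity.} Let $A_X$ be the $\partial$-subalgebra of $A$ generated by
the entries of $M$ and $1/\det M$. It is the image of the homomorphism of
$\partial$-Hopf algebras $k\{x_{11},\dots,x_{nn},1/\det\}\to A$ that sends
$(x_{jl})$ to $M$. Since $A_X$ and $A_Y$ lie in $A_{X\oplus Y}$, the algebra $A$ is
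the directed union of the $A_X$.
\end{proof}

\begin{rem}
The compatibility of $d$ with $T$ is needed in the definition of $G$. Let $\Cat$ be
the category of representations of the symmetric group $\mathfrak S_3$ over
$\mathbb{Q}$, with $X^{(1)}=\mathbb{Q}[\eps]\otimes X$. Multiply the obvious $d$ by
$1+\eps t$, where $t$ is a transposition. The result is natural and commutes with
$i$ and $\varphi$, but the group that it defines is only the centraliser of $t$.
\end{rem}

\end{document}
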